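\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{A short proof for clique-factors in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$ and let $n$ be a multiple of $t+1$. Chang, Han, Morris and Sun proved that if $t$ is large enough in terms of $k$, then adding the random hypergraph $H^{(k)}(n,p)$ with $p\ge Cn^{-t/\binom{t+1}{k}}$ to an $n$-vertex $k$-uniform hypergraph of linear minimum codegree asymptotically almost surely creates a $K_{t+1}^{(k)}$-factor. We give a short, self-contained proof of their theorem. The proof works for every $t\ge k$, which confirms their conjecture, and it needs only positive edge density in place of the codegree condition. It constructs no absorbers: the absorbing set is simply a minimal vertex set that spans many perfect matchings.
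\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For an integer $k\ge2$, a \emph{$k$-graph} is a hypergraph all of whose edges have exactly $k$ vertices. We write $K_r^{(k)}$ for the complete $k$-graph on $r$ vertices, and $v_F$ and $e_F$ for the numbers of vertices and edges of a $k$-graph $F$. A family of vertex-disjoint copies of $F$ in a $k$-graph $H$ is an \emph{$F$-tiling}, and it is an \emph{$F$-factor} if no vertex of $H$ is left uncovered. This paper concerns the case in which $F$ is a fixed clique and $H$ is a dense $k$-graph with a few random edges added.

\subsection{Graphs and hypergraphs}
Minimum degree $(1-1/r)n$ forces a $K_r$-factor in a graph whose order $n$ is a multiple of $r$, by the theorem of Hajnal and Szemer\'edi~\cite{HS}. For $k$-graphs one considers $\delta_d(H)$, the least number of edges containing a set of $d$ vertices. The cases $d=k-1$ and $d=1$ are called the \emph{minimum codegree} and the \emph{minimum vertex degree}. Codegree conditions that force clique-factors were obtained by Lo and Markstr\"om~\cite{LM} and by Keevash and Mycroft~\cite{KM}.

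\subsection{Random (hyper)graphs}
In the random $k$-graph $H^{(k)}(n,p)$, the $k$-subsets of an $n$-set are selected as edges independently, each with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. The parameter that governs $F$-factors in this model is
\[
d^*(F):=\max\left\{\frac{e_{F'}}{v_{F'}-1}\colon F'\subseteq F,\ v_{F'}\ge2\right\}.
\]
We call $F$ \emph{strictly balanced} if only $F'=F$ attains the maximum, as is the case for cliques. For such $F$, Johansson, Kahn and Vu~\cite{JKV} showed that the threshold for an $F$-factor is $n^{-1/d^*(F)}(\log n)^{1/e_F}$. Up to logarithmic factors, this now also follows from the general theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Park and Pham~\cite{PP}.

\subsection{Randomly perturbed (hyper)graphs}
Following Bohman, Frieze and Martin~\cite{BFM}, we consider $H\cup H^{(k)}(n,p)$, where $H$ is a given dense $k$-graph on the same $n$ vertices. Balogh, Treglown and Wagner~\cite{BTW} proved that a graph $H$ of linear minimum degree removes the logarithm: $p\ge Cn^{-1/d^*(F)}$ is enough for an $F$-factor. Han, Im, Wang and Zhang~\cite{HIWZ} showed that positive density of the graph $H$ suffices when $d^*(F)>1$. In hypergraphs, perfect matchings were treated by Krivelevich, Kwan and Sudakov~\cite{KKS} under a codegree condition. Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} weakened this to a vertex degree condition, and also covered every $F$ that has a vertex with $(k-1)$-partite link. For $k\ge3$ this class contains no clique with more than one edge. Such cliques are the subject of the following recent theorem.

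\begin{theorem}[Chang, Han, Morris and Sun~\cite{CHMS}]\label{thm:CHMS}
There are constants $t_0(k)$, with $t_0(3)=3$, for which the following is true. Let $t\ge k\ge3$, where either $t\ge t_0(k)$ or $(k,t)\in\{(4,4),(4,5),(4,6),(5,5)\}$. Given $\alpha>0$, there is $C>0$ such that if $H$ is a $k$-graph on $n\in(t+1)\mathbb N$ vertices with $\delta_{k-1}(H)\ge\alpha n$ and $p\ge Cn^{-t/\binom{t+1}{k}}$, then a.a.s.\ $H\cup H^{(k)}(n,p)$ has a $K_{t+1}^{(k)}$-factor.
\end{theorem}

The proof in~\cite{CHMS} combines an absorbing lemma based on Montgomery's bipartite templates~\cite{M} with two constructions of comb-shaped absorbers and a multi-round embedding scheme. The restriction on $(k,t)$ arises because the absorbers must be sparse enough to appear at the given $p$. Its authors conjectured that the conclusion holds for all $t\ge k-1$, and suggested that a vertex degree condition might suffice. We prove the following stronger statement by a much shorter argument.

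\begin{theorem}[Main result]\label{main}
Let $t\ge k\ge2$ be integers. Given $\alpha>0$, there is $C>0$ such that if $H$ is a $k$-graph on $n\in(t+1)\mathbb N$ vertices with at least $\alpha n^k$ edges and $p\ge Cn^{-t/\binom{t+1}{k}}$, then a.a.s.\ $H\cup H^{(k)}(n,p)$ has a $K_{t+1}^{(k)}$-factor.
\end{theorem}

If $\delta_{k-1}(H)\ge\alpha n$, then $e_H\ge\binom{n}{k-1}\alpha n/k\ge(\alpha/k^k)n^k$. Hence Theorem~\ref{main} implies Theorem~\ref{thm:CHMS}, with $t_0(k)=k$ for every $k$. A bound $\delta_1(H)=\Omega(n^{k-1})$ also gives positive density, and the case $t=k-1$ was settled in~\cite{KKS,CHKMM}. So the conjecture of~\cite{CHMS} is true, even in its vertex degree form. For small $\alpha$ the bound on $p$ is optimal up to the value of $C$; see the construction in~\cite[Section~1.3]{CHMS}.

\medskip
\textbf{Organization:}
Section~\ref{s2} describes the argument and its sources and fixes notation. Section~\ref{s3} contains two standard lemmas on spread distributions, with full proofs, so that no outside result is needed. The new step, the choice of the absorbing set, is in Section~\ref{s4}. Theorem~\ref{main} is deduced in Section~\ref{s5}.

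\section{Overview and Notation}\label{s2}

\subsection{Proof ideas}
Put $r:=t+1$ and $K:=K_r^{(k)}$, and let $K^-$ be $K$ with one edge deleted. Our $p$ is large enough for an almost perfect $K$-tiling, and it exceeds the threshold for a $K^-$-factor by a power of $n$.

We first find a set $A$ of $km$ vertices, with $m$ linear in $n$, on which a uniformly random perfect matching of $H$ is well spread. Next we use random edges to tile $V(H)\setminus A$ with copies of $K$ until exactly $(r-k)m$ vertices remain. We distribute these vertices at random, $r-k$ to each edge of the random matching. Each of the resulting $r$-sets already contains an edge of $H$, so it needs only a copy of $K^-$ from the random hypergraph. The spread lemma finds one such partition for which all these copies are present. The lemma loses a small factor, which the spare power of $n$ covers. To obtain $A$, we take a minimal set spanning many perfect matchings: minimality says precisely that prescribing some edges leaves few ways to complete the matching.

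Several ingredients are borrowed. The outline of an absorbing set plus an almost perfect tiling is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Completing an edge of $H$ by a random copy of $K^-$ is used in~\cite[Section~4.2]{CHMS} to cover a small set of vertices. Lemma~\ref{lem:spread} is a version of the spread lemma of~\cite{ALWZ,FKNP}, and we prove it by the minimal fragment argument of Park and Pham~\cite{PP}, in the form given by Park and Vondr\'ak~\cite{PV}. Vertex-spread maps were introduced by Pham, Sah, Sawhney and Simkin~\cite{PSSS}, and the computation in Lemma~\ref{lem:embed} is essentially a special case of a proposition of Kelly, M\"uyesser and Pokrovskiy~\cite[Proposition~1.17]{KMP}. Spread perfect matchings were constructed under Dirac-type conditions in~\cite{KKKOP,KMP,PSSS}. We need far less, since we may choose the vertex set. Our choice is modelled on the familiar observation that a large set family has a spread link; see~\cite{ALWZ} or~\cite[Observation~10]{FK}.

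\subsection{Notation}
From now on $r>k\ge2$ are fixed, $K$ and $K^-$ are as above, and $V$ is the vertex set of $H^{(k)}(n,p)$, where $n$ is large. Every error probability below tends to $0$ at a rate that depends only on the fixed constants. Since $\binom vk/(v-1)$ is strictly increasing for $v\ge k$, we have
\begin{equation}\label{eq:gap}
0<d^*(K^-)<d^*(K)=\binom rk\Big/(r-1).
\end{equation}
In particular, the hypothesis on $p$ in Theorem~\ref{main} reads $p\ge Cn^{-1/d^*(K)}$.

We write $mF$ for the disjoint union of $m$ copies of $F$. For a finite set $X$, the random subset $X_p$ contains each element independently with probability $p$. An \emph{outcome} of a random object is a value that it takes with positive probability. A random set $\bS\subseteq X$ is \emph{$q$-spread} if $\PP[T\subseteq\bS]\le q^{|T|}$ for all $T\subseteq X$. A random injection $\phi$ is \emph{$q$-vertex-spread} if
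\[
\PP[\phi(x_1)=y_1,\dots,\phi(x_u)=y_u]\le q^u
\]
for all distinct $x_1,\dots,x_u$ and all $y_1,\dots,y_u$. A uniformly random injection into an $N$-set is $(3/N)$-vertex-spread, because $N(N-1)\cdots(N-u+1)\ge(N!)^{u/N}\ge(N/3)^u$.

\section{Preliminaries}\label{s3}

The first lemma says that each round of random elements halves the missing part of a spread set.

\begin{lemma}[Spread Lemma]\label{lem:spread}
Let $\bS$ be a $q$-spread random subset of a finite set $X$, all of whose outcomes have size at most $\ell$. Let $j\ge1$ be an integer, let $L\ge4$, and suppose that $jLq\le p\le1$. Then, with probability at least $1-j(4/L)^{\lfloor\ell/2^j\rfloor+1}$, some outcome $S$ of $\bS$ satisfies $|S\setminus X_p|\le\ell/2^j$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_j$ be independent copies of $X_{Lq}$, coupled with $X_p$ so that all of them lie in $X_p$. Put $\ell_i:=\ell/2^i$ and let $\cA_0$ be the family of outcomes of $\bS$. For $i=1,\dots,j$, take the inclusion-minimal members of $\{S\setminus W_i\colon S\in\cA_{i-1}\}$, place those of size at most $\ell_i$ in $\cA_i$, and place the others in $\cB_i$.

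Every member of $\cA_j$ equals $S\setminus(W_1\cup\dots\cup W_j)$ for some outcome $S$, so we are done if $\cA_j\ne\emptyset$. Every member of $\cA_{i-1}$ contains a member of $\cA_i\cup\cB_i$. Thus if $\cA_j=\emptyset$, then every outcome of $\bS$ contains a member of some $\cB_i$. As $\bS$ is $q$-spread, this forces
\[
Y_1+\dots+Y_j\ge1,\qquad\text{where } Y_i:=\sum_{T\in\cB_i}q^{|T|}.
\]
By Markov's inequality, it is enough to show that $\mathbb E[Y_i]\le(4/L)^{\lfloor\ell_j\rfloor+1}$ for each $i$.

Condition on $W_1,\dots,W_{i-1}$, which fixes $\cA_{i-1}$, and write $\pi(W):=\PP[W_i=W]$. Then $\mathbb E[Y_i]$ is the sum of $\pi(W)q^{|T|}$ over the pairs $(W,T)$ such that $T\in\cB_i$ when $W_i=W$. For such a pair let $Z:=W\cup T$. Since $W\cap T=\emptyset$ and $|T|>\ell_i$,
\[
\pi(W)q^{|T|}=\pi(Z)(1-Lq)^{|T|}L^{-|T|}\le\pi(Z)L^{-\lfloor\ell_i\rfloor-1}.
\]
The set $Z$ contains a member of $\cA_{i-1}$; choose one, $S_Z$, depending only on $Z$. Then $S_Z\setminus W\subseteq T$, so the minimality of $T$ gives $T=S_Z\setminus W\subseteq S_Z$. As $W=Z\setminus T$, each $Z$ arises from at most $2^{|S_Z|}\le4^{\ell_i}$ pairs. Summing over $Z$, we get $\mathbb E[Y_i]\le4^{\ell_i}L^{-\lfloor\ell_i\rfloor-1}\le(4/L)^{\lfloor\ell_j\rfloor+1}$.
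\end{proof}

We apply this to tilings, with a constant number of rounds for an approximate conclusion and a logarithmic number for an exact one.

\begin{lemma}\label{lem:embed}
Let $F$ be a $k$-graph with $r$ vertices and at least one edge, and let $D\ge1$ and $\delta,\varepsilon>0$. There is $C=C(F,D,\delta)$ such that the following hold for every $m$ and every $(D/n)$-vertex-spread random injection $\phi\colon V(mF)\to V$.
\begin{itemize}
\item[$(i)$] If $p\ge Cn^{-1/d^*(F)}$, then a.a.s.\ some outcome of $\phi$ maps all but at most $\delta n$ edges of $mF$ to edges of $H^{(k)}(n,p)$.
\item[$(ii)$] If $p\ge n^{-1/d^*(F)+\varepsilon}$, then a.a.s.\ some outcome of $\phi$ maps all edges of $mF$ to edges of $H^{(k)}(n,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bS\subseteq X:=\binom Vk$ be the image of $E(mF)$ under $\phi$, so that $|\bS|\le\ell:=e_Fn$. We claim that $\bS$ is $q$-spread for $q:=(rD)^kn^{-1/d^*(F)}$.

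Let $T$ be a nonempty subset of some outcome of $\bS$. View $T$ as a $k$-graph without isolated vertices, with $v\le k|T|$ vertices and $c$ components. Each component is isomorphic to a subgraph of $F$, so $|T|\le d^*(F)(v-c)$. If $T\subseteq\bS$, then $\phi^{-1}$ sends each component into a single copy of $F$. This leaves at most $m^cr^v\le n^cr^v$ possibilities for the restriction of $\phi^{-1}$ to $V(T)$, and each has probability at most $(D/n)^v$. Hence $\PP[T\subseteq\bS]\le(rD)^vn^{-(v-c)}\le q^{|T|}$, as claimed.

Now apply Lemma~\ref{lem:spread}. For $(i)$, take $L=8$, a constant $j$ with $e_F/2^j\le\delta$, and $C=8j(rD)^k$. The failure probability is at most $j2^{-\ell/2^j}=o(1)$. For $(ii)$, take $L=n^{\varepsilon/2}$ and $j=\lfloor\log_2\ell\rfloor+1$. Then $jLq\le p$ for large $n$, we have $\ell/2^j<1$, and the failure probability is at most $4j/L=o(1)$.
\end{proof}

\section{The absorbing lemma}\label{s4}

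Let $H$ be a $k$-graph on $V$, and let $A\subseteq V$ have size $km$. Split the positions $1,\dots,km$ into $m$ consecutive \emph{blocks} of length $k$. A \emph{good ordering} of $A$ is a bijection $\{1,\dots,km\}\to A$ that maps every block to an edge of $H$. Let $f(A)$ be the number of good orderings, with $f(\emptyset)=1$, and with $f(A)=0$ if $k\nmid|A|$.

\begin{lemma}\label{lem:matching}
Let $0<\alpha\le1$ and $\beta:=\alpha2^{-4r/\alpha}$, and suppose that $e_H\ge\alpha n^k$. Then there is a set $A\subseteq V$ of size $km$, where $\beta n/k\le m\le n/r$, such that $f(A)>0$ and a uniformly random good ordering of $A$ is $(\beta^{-k}/n)$-vertex-spread.
\end{lemma}

\begin{proof}
Call a set $A\subseteq V$ \emph{rich} if $f(A)>(\beta n)^{|A|}$. We first find a rich set. Let $s:=\lfloor\alpha n/(2r)\rfloor$, so that $n\le3rs/\alpha$ for large $n$. Any set of at most $ks$ vertices meets at most $ksn^{k-1}\le\alpha n^k/2$ edges. Choosing edges one at a time, we therefore get at least $(\alpha n^k/2)^s$ sequences of $s$ disjoint edges. Since $V$ has $2^n$ subsets, some set $A_0$ of size $ks$ satisfies
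\[
f(A_0)\ge2^{-n}(\alpha n^k/2)^s\ge\big(2^{-3r/\alpha}\alpha n^k/2\big)^s>(\beta n)^{ks}.
\]

Let $A$ be an inclusion-minimal rich subset of $A_0$. The empty set is not rich, so $|A|=km$ with $1\le m\le s\le n/r$. Moreover $(\beta n)^{|A|}<f(A)\le|A|^{|A|}$, which gives $km>\beta n$.

Now prescribe the vertices in $u\ge1$ positions, and suppose that these positions meet $b$ blocks, so $1\le b\le u$. There are at most $n^{kb-u}$ ways to fill the other positions in these blocks. Once this is done, the remaining blocks must form a good ordering of the unused vertices of $A$. These form a proper subset of $A$, which is not rich. So a uniformly random good ordering of $A$ takes the prescribed values with probability at most
\[
\frac{n^{kb-u}(\beta n)^{|A|-kb}}{f(A)}\le\beta^{-kb}n^{-u}\le(\beta^{-k}/n)^u.\qedhere
\]
\end{proof}

With the help of fresh random edges, this set absorbs any given set of the right size.

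\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $H$, $A$ and $m$ be as in Lemma~\ref{lem:matching}, and fix $B\subseteq V\setminus A$ with $|B|=(r-k)m$. If $p\ge n^{-1/d^*(K)}$, then a.a.s.\ the subgraph of $H\cup H^{(k)}(n,p)$ induced by $A\cup B$ has a $K$-factor.
\end{lemma}

\begin{proof}
Define a random bijection $\phi\colon V(mK^-)\to A\cup B$ as follows. Identify the $m$ deleted edges with the $m$ blocks, and map their vertices to $A$ by a uniformly random good ordering. Independently, map the other $(r-k)m$ vertices to $B$ by a uniformly random bijection. The first map is $(\beta^{-k}/n)$-vertex-spread. The second is $(3k\beta^{-1}/n)$-vertex-spread, since $|B|\ge m\ge\beta n/k$. Hence $\phi$ is $(D/n)$-vertex-spread with $D:=3k\beta^{-k}$.

By~\eqref{eq:gap}, $\varepsilon:=1/d^*(K^-)-1/d^*(K)$ is positive. So Lemma~\ref{lem:embed}$(ii)$ with $F=K^-$ shows that a.a.s.\ some outcome of $\phi$ maps every edge of $mK^-$ to an edge of $H^{(k)}(n,p)$. Every outcome maps the deleted edges to edges of $H$. Together these edges form a $K$-factor on $A\cup B$.
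\end{proof}

\section{Proof of the main theorem}\label{s5}

It remains to tile most of $V\setminus A$. The following lemma is well known, and it is immediate from Lemma~\ref{lem:embed}.

\begin{lemma}[Covering Lemma]\label{lem:cov}
For every $\gamma>0$ there is $C_0\ge1$ with the following property. If $U\subseteq V$ is a fixed set with $|U|\ge n/r$ and $p\ge C_0n^{-1/d^*(K)}$, then a.a.s.\ $H^{(k)}(n,p)$ has a $K$-tiling inside $U$ that misses at most $\gamma n$ vertices of $U$.
\end{lemma}

\begin{proof}
A uniformly random injection of $\lfloor|U|/r\rfloor$ disjoint copies of $K$ into $U$ is $(3r/n)$-vertex-spread. Apply Lemma~\ref{lem:embed}$(i)$ with $\delta=\gamma/(2r)$ and discard each copy that has a missing edge. At most $r+r\delta n\le\gamma n$ vertices of $U$ are left uncovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\alpha\le1$. Take $\beta$, $A$ and $m$ from Lemma~\ref{lem:matching}, take $C_0$ from Lemma~\ref{lem:cov} with $\gamma=\beta/k$, and set $C:=2C_0$. Let $H_1$ and $H_2$ be independent copies of $H^{(k)}(n,p/2)$, coupled so that $H_1\cup H_2\subseteq H^{(k)}(n,p)$.

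The set $U:=V\setminus A$ has size $n-km\ge n/r$. By Lemma~\ref{lem:cov}, a.a.s.\ $H_1[U]$ has a $K$-tiling covering at least $n-km-\gamma n\ge n-rm$ vertices, where we used $\gamma n\le m$ and $r>k$. Keep exactly $n/r-m$ of its cliques, and let $B$ be the set of vertices of $U$ that they do not cover. Then $|B|=(r-k)m$. The set $B$ is independent of $H_2$, so by Lemma~\ref{lem:abs}, a.a.s.\ $(H\cup H_2)[A\cup B]$ has a $K$-factor. The two tilings together form a $K$-factor of $H\cup H^{(k)}(n,p)$.
\end{proof}

\section{Concluding Remarks}

The proof uses only two facts about $K$: it has more than $k$ vertices, and it has an edge whose deletion lowers $d^*$ to a positive value. Both hold for every strictly balanced $k$-graph $F$ with at least two edges. For each such $F$, the same proof therefore shows that if $v_F$ divides $n$, $e_H\ge\alpha n^k$ and $p\ge Cn^{-1/d^*(F)}$, where $C=C(F,\alpha)$, then a.a.s.\ $H\cup H^{(k)}(n,p)$ has an $F$-factor. We do not treat the case of arbitrary $F$, which was also raised in~\cite{CHMS}.

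The assumption $t\ge k$ cannot be dropped from Theorem~\ref{main}. A dense $k$-graph may have linearly many isolated vertices, and a.a.s.\ some of them stay isolated when $p=Cn^{1-k}$. Thus perfect matchings are the only clique-factors for which density alone is not enough.

\end{document}
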